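# Effective descent morphisms of algebraic spaces and schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the effective descent morphisms in the category of algebraic spaces of finite type over an excellent base. They are exactly the pure morphisms, and they coincide with the descent and the almost descent morphisms. In this setting, the result is a common extension of Artin's theorem on flat descent and of the Olivier–Joyal–Tierney theorem for affine schemes. We then characterize the quasi-finite effective descent morphisms in the category of schemes, obtaining a converse to Grothendieck's radicial criterion in a suitably local form.

## 1. Introduction

*Descent theory* was introduced by Grothendieck [Gro60, SGA1] to decide when a scheme over $E$, equipped with gluing data relative to a morphism $p\colon E\to B$, comes from a scheme over $B$. The question makes sense in any category with pullbacks. It has been answered for topological spaces [RT94], and it has been studied for internal categories [Cre99], enriched categories and generalized multicategories. For these last structures we refer to Prezado's thesis [Pre25], which is our starting point and whose terminology we follow. Here we return to the geometric categories for which the question was first asked.

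### 1.1 Descent theory for algebraic spaces

A morphism $p\colon E\to B$ in a category $\mathcal C$ with finite limits has a category $\mathsf{Desc}(p)$ of descent data, and a comparison functor
$$\mathcal K^p\colon \mathcal C\downarrow B\to \mathsf{Desc}(p).$$
It is an *almost descent*, a *descent*, or an *effective descent morphism* when $\mathcal K^p$ is respectively faithful, fully faithful, or an equivalence. The first two classes are the pullback-stable epimorphisms and the pullback-stable regular epimorphisms [Pre25, Section 2.3]. The *descent problem* asks for a description of the third.

For affine schemes the answer is classical. A ring homomorphism $A\to A'$ is *pure* if $M\to M\otimes_AA'$ is injective for every $A$-module $M$. By the theorem of Olivier and Joyal–Tierney, the pure homomorphisms give exactly the effective descent morphisms [Oli70, Mes00]; see [AF19] for a survey.

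Beyond the affine case, the following is known:

- Faithfully flat morphisms of finite presentation are effective for descent of algebraic spaces (Artin [Art74]).
- Quasi-compact pure morphisms of schemes are pullback-stable regular epimorphisms, and are effective for descent of quasi-coherent modules (Mesablishvili [Mes04]; see also [Ker26]).
- Quasi-compact universally subtrusive morphisms, which include the pure ones, are effective for descent of quasi-compact *étale* algebraic spaces (Rydh [Ryd10]).

To our knowledge, descent of general algebraic spaces along non-flat pure morphisms has not been established before.

Fix an excellent noetherian scheme $S$, for instance the spectrum of a field or of $\mathbb Z$. Let $\mathsf{AlgSp}$ be the category of quasi-separated algebraic spaces of finite type over $S$. We call $p\colon E\to B$ *pure* if $A\to A'$ is pure for every $\operatorname{Spec}A\to B$ in $\mathsf{AlgSp}$ and every étale surjection $\operatorname{Spec}A'\to E\times_B\operatorname{Spec}A$.

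**Theorem A.** *For a morphism $p$ in $\mathsf{AlgSp}$, the following are equivalent:*

1. *$p$ is an effective descent morphism;*
2. *$p$ is a descent morphism;*
3. *$p$ is an almost descent morphism;*
4. *$p$ is pure.*

There is no flatness hypothesis on $p$ or on the descent data, and the spaces need not be separated. The theorem applies, for instance, to every finite cover of a regular scheme.

### 1.2 Descent theory for schemes

Let $\mathsf{Sch}\subseteq\mathsf{AlgSp}$ be the full subcategory of schemes. Here the answer is different, since Hironaka's example [Hir62] shows that finite étale covers can fail to be effective for descent. On the positive side, Grothendieck proved that faithfully flat, quasi-compact, *radicial* morphisms are effective [SGA1, VIII, §7]. We show that a weak local form of this hypothesis is exactly what is needed in relative dimension zero.

We say that a morphism of schemes $p\colon E\to B$ satisfies **(R)** if, for every $b\in B$ and every minimal prime $\mathfrak q$ of $\mathcal O_{B,b}$, there exist

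- a local domain $D$, finite over $\mathcal O_{B,b}/\mathfrak q$ and containing it, whose residue field is purely inseparable over $\kappa(b)$, and
- a $B$-morphism $\operatorname{Spec}D\to E$.

**Theorem B.** *A pure morphism satisfying* (R) *is an effective descent morphism in $\mathsf{Sch}$. Conversely, every quasi-finite effective descent morphism in $\mathsf{Sch}$ is pure and satisfies* (R).

### Outline

Section 2 lists the results we quote, and proves two gluing statements for morphisms.

Section 3 proves Theorem A. We first descend a given datum over a blow-up of the base, and over all infinitesimal neighbourhoods of its centre. We then join these pieces by Artin's algebraization theorem. Recovering a space from a modification and a formal neighbourhood is an idea of Artin [Art70]. Purity is what supplies the formal neighbourhood.

Section 4 proves Theorem B, by deciding when the embedding $\mathsf{Sch}\to\mathsf{AlgSp}$ reflects effective descent. Section 5 gives examples and discusses the scope of the results.

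## 2. A primer on pure morphisms

Noetherian algebraic spaces are understood to be quasi-compact and quasi-separated. For $Y$ and $T$ over $B$ we write $Y_T=Y\times_BT$.

We freely use three standard facts from [Sta]: the invariance of the étale site under nilpotent thickenings, the affineness of a thickening of an affine scheme, and the usual limit arguments for algebraic spaces of finite presentation.

### 2.1 Results from the literature

An *h-cover* is a morphism of finite type $Y'\to Y$ of noetherian algebraic spaces such that every morphism from the spectrum of a valuation ring to $Y$ lifts to $Y'$ after an extension of valuation rings. Proper surjections are h-covers.

**(a) Pure descent of algebras** [Oli70, Mes00], [Sta, Tag 08WE]. If $A\to A'$ is pure, base change is an equivalence between $A$-algebras and $A'$-algebras with a descent datum. It reflects the property of being of finite type. In particular, $A$ is the equalizer of $A'\rightrightarrows A'\otimes_AA'$.

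**(b) Flat descent** [Art74], [Sta]. Let $X\to T$ be a morphism of fppf sheaves, with $T$ an algebraic space. Let $T'\to T$ be faithfully flat and of finite presentation. If $X\times_TT'$ is an algebraic space of finite presentation over $T'$, then $X$ is an algebraic space of finite presentation over $T$.

**(c) Descent of étale spaces** [Ryd10, §§2, 5]. An h-cover is universally submersive, and is effective for descent of étale algebraic spaces of finite presentation.

**(d) Flatification** [RG71, I.5.2.2]. Let $E\to B$ be a morphism of finite type of noetherian schemes, flat over an open $U\subseteq B$. There is a blow-up $P\to B$, with centre disjoint from $U$, such that the strict transform of $E$ is flat over $P$.

**(e) Algebraization of morphisms.** Let $C$ be a complete noetherian local ring, $J\subsetneq C$ an ideal, $T$ a proper $C$-scheme, and $W$ a noetherian algebraic space. Then
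$$\operatorname{Hom}(T,W)\cong\varprojlim_n\operatorname{Hom}(T\otimes_CC/J^n,W).$$
This is Grothendieck's existence theorem [EGA3, 5.1.4] combined with Tannaka duality [HR19, Theorem 1.1].

**(f) Artin's algebraization theorem** [Art69, Theorem 1.6], [CdJ02]. Let $A$ be an excellent ring, and let $X$ be a set-valued functor on $A$-algebras preserving filtered colimits. Let $(C,\mathfrak m)$ be a complete noetherian local $A$-algebra whose residue field $k$ is of finite type over $A$. Suppose that $\xi\in X(C)$ is formally versal, that is, $\xi\colon\operatorname{Spec}C\to X$ has the lifting property for surjections of artinian local $A$-algebras with residue field $k$. Then there exist

- an affine $A$-scheme $V$ of finite type, with a closed point $w$,
- an $A$-isomorphism $\widehat{\mathcal O}_{V,w}\cong C$, and
- a morphism $V\to X$ which agrees with $\xi$ on $C/\mathfrak m^j$ for all $j$.

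**(g) Finite covers** [Kol12, Corollary 48]. Let $Y\to X$ be a finite surjection of separated excellent algebraic spaces. Every finite subset of $Y$ lies in an affine open if and only if the same holds for $X$.

**(h) Pinching** [Art70, Theorem 6.1], [Kol12, Theorem 38], [TT16]. Let $Y$ be a noetherian algebraic space of finite type over a noetherian ring. Let $F\subseteq Y$ be a closed subspace and $F\to F_0$ a finite surjection over that ring. The pushout $X=Y\amalg_FF_0$ is a noetherian algebraic space of finite type, containing $F_0$ as a closed subspace. The morphism $Y\to X$ is finite and surjective, and restricts to an isomorphism $Y\setminus F\cong X\setminus F_0$.

### 2.2 Pure morphisms

Pure ring homomorphisms are stable under base change and composition, and include the faithfully flat ones. If a composite $A\to A'\to A''$ is pure, so is $A\to A'$. Hence purity of $p\colon E\to B$ is pullback-stable, and may be tested on a single choice of affine étale covers.

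The following two lemmas are well known.

**Lemma 2.1.** *Let $A\to A'$ be pure, and let $\Lambda$ be a valuation ring over $A$. The quotient $D$ of $\Lambda\otimes_AA'$ by its $\Lambda$-torsion is faithfully flat over $\Lambda$. In particular, pure morphisms are h-covers.*

*Proof.* The module $D$ is torsion-free, hence flat. If it is not faithfully flat, then $1\in mD$ for some $m$ in the maximal ideal of $\Lambda$. Thus $c\in cm(\Lambda\otimes_AA')$ for some non-zero $c\in\Lambda$. Purity gives $c\in cm\Lambda$, which is absurd. Finally, a faithfully flat $\Lambda$-algebra maps to an extension of the valuation ring $\Lambda$. ∎

**Lemma 2.2.** *An almost descent morphism, in $\mathsf{AlgSp}$ or in $\mathsf{Sch}$, is pure.*

*Proof.* Take $A\to A'$ as in the definition of purity. It suffices to consider a finitely generated $A$-module $M$. Let $m\in M$ vanish in $M\otimes_AA'$, and put $T=\operatorname{Spec}(A\oplus M)$, with $M^2=0$. The morphisms $m,0\colon T\to\mathbb A^1_S$ agree on an étale cover of $E_T$, hence on $E_T$. Since $E_T\to T$ is an epimorphism, $m=0$. ∎

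### 2.3 Gluing of morphisms

Throughout this subsection, $W$ is a noetherian algebraic space, and $W_0\to W$ is an étale surjection with $W_0$ affine. We shall often use that two lifts to $W_0$ of the same morphism are equal as soon as they agree on the reduction of their domain.

**Lemma 2.3.** *Let $q\colon Y'\to Y$ be an h-cover. Two morphisms $Y\to W$ which agree on $Y'$ agree on $Y_{\rm red}$. If $\mathcal O_Y\to q_*\mathcal O_{Y'}$ is injective, they are equal.*

*Proof.* Their equalizer is a monomorphism $M\to Y$ of finite type through which $q$ factors. By (c) it is universally submersive, so it is a universal homeomorphism. It is therefore a proper monomorphism, that is, a closed immersion. It is surjective, and its ideal lies in the kernel of $\mathcal O_Y\to q_*\mathcal O_{Y'}$. ∎

**Lemma 2.4.** *Let $Y'\to Y$ be an h-cover, and let $f\colon Y'\to W$ be such that its two pullbacks to $(Y'\times_YY')_{\rm red}$ agree. Then there are an étale surjection $Y_0\to Y$, with $Y_0$ affine, and a lift $f_0\colon Y'_0=Y'\times_YY_0\to W_0$ of $f$ whose two pullbacks to $(Y_0'\times_{Y_0}Y_0')_{\rm red}$ agree.*

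*Proof.* Consider the étale $Y'$-space $Y'\times_WW_0$. Its two pullbacks to $Y'\times_YY'$ are canonically isomorphic over the reduction. By invariance of the étale site, this isomorphism extends to a descent datum. By (c), the datum descends to an étale surjection onto $Y$. Let $Y_0$ be an affine étale cover of the descended space, and let $f_0$ be induced by the projection to $W_0$. ∎

**Proposition 2.5.** *Pure morphisms are descent morphisms in $\mathsf{AlgSp}$.*

*Proof.* By pullback-stability, it suffices to show that a pure $p\colon E\to B$ is the coequalizer of its kernel pair. Let $f\colon E\to W$ coequalize this pair. By Lemmas 2.1 and 2.3, a factorization of $f$ through $p$ is unique, even after étale base change. We may therefore construct it étale locally on $B$.

By Lemma 2.4, we may assume that $B=\operatorname{Spec}A$ and that $f$ lifts to $f_0\colon E\to W_0$. The two pullbacks of $f_0$ to $E\times_BE$ lift the same morphism and agree on the reduction, so they are equal. Choose an étale surjection $\operatorname{Spec}A'\to E$. By (a), the ring homomorphism $\mathcal O(W_0)\to A'$ takes values in $A$, which gives the factorization. ∎

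**Proposition 2.6.** *Let $Y$ be a noetherian scheme and $I\subseteq\mathcal O_Y$ a coherent ideal. Let $\pi\colon Y'\to Y$ be a proper surjection of schemes which is an isomorphism outside $V(I)$. Put $Y_n=V(I^n)$ and $Y'_n=Y'\times_YY_n$. Then restriction gives a bijection*
$$\operatorname{Hom}(Y,W)\cong\operatorname{Hom}(Y',W)\times_{\varprojlim\operatorname{Hom}(Y'_n,W)}\varprojlim\operatorname{Hom}(Y_n,W).$$

*Proof.* The kernel $K$ and cokernel $Q$ of $\mathcal O_Y\to\pi_*\mathcal O_{Y'}$ are coherent and killed by a power of $I$. By the Artin–Rees lemma, $K\cap I^n=0$ for large $n$. Lemma 2.3, applied to $Y'\amalg Y_n\to Y$, proves injectivity. The same argument applies to étale $Y$-schemes of finite type, so surjectivity may be proved étale locally on $Y$.

Let $f'\colon Y'\to W$ and $f_n\colon Y_n\to W$ be compatible. The two pullbacks of $f'$ to $Y'\times_YY'$ agree on the diagonal and on $Y_1'\times_{Y_1}Y_1'$. These closed subschemes cover $Y'\times_YY'$, so the pullbacks agree on the reduction, by Lemma 2.3. Hence Lemma 2.4 applies to $(f',f_1)\colon Y'\amalg Y_1\to W$.

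We may thus assume that $Y=\operatorname{Spec}D$, and that $f'$ and $f_1$ have lifts to $W_0$ which agree on $(Y_1')_{\rm red}$. As $W_0\to W$ is étale, the lift of $f_1$ extends uniquely to lifts of all the $f_n$. These agree with the lift of $f'$ on $Y'_n$. We are reduced to the case where $W$ is affine.

Let $D'=\Gamma(Y',\mathcal O_{Y'})$, a finite $D$-module. By the theorem on formal functions, $\varprojlim\Gamma(Y'_n,\mathcal O)$ is its $I$-adic completion $\widehat{D'}$. The maps $D\to D'$ and $\widehat D\to\widehat{D'}$ have the same kernel $K$ and the same cokernel $Q$. Therefore $D=D'\times_{\widehat{D'}}\widehat D$, as required. ∎

## 3. Effective descent morphisms of algebraic spaces

Throughout this section, $p\colon E\to B$ is pure and $(X',\varphi)$ is a descent datum for $p$ in $\mathsf{AlgSp}$. We encode the datum as a functor $X$ over $B$, and we construct an étale atlas for $X$.

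### 3.1 The functor of a descent datum

For any algebraic space $T$ over $B$, let $X(T)$ be the set of $E$-morphisms $T_E\to X'$ compatible with the descent data. Then $X$ is an fppf sheaf, and it preserves filtered colimits of rings, since $X'$ and $E$ are of finite presentation.

If $T$ lies over $E$, restriction along the section $T\to T_E$ identifies $X(T)$ with $\operatorname{Hom}_E(T,X')$. Thus $X_E\cong X'$, compatibly with the descent data, and the datum is effective if $X$ belongs to $\mathsf{AlgSp}$. Conversely, suppose $\mathcal K^p(Y)\cong(X',\varphi)$. Then $Y$ represents $X$ on $\mathsf{AlgSp}\downarrow B$ by Proposition 2.5, and on all $B$-schemes by passage to the limit.

Call an object $T$ of $\mathsf{AlgSp}\downarrow B$ *good* if $X_T$ belongs to $\mathsf{AlgSp}$. We note that

- $E$ is good;
- any object mapping to a good object is good;
- an object with a good faithfully flat cover is good, by (b).

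We must show that $B$ is good. By the last property, we may assume that $B=\operatorname{Spec}A$. Replacing $E$ by an étale cover does not change $X$, by étale descent of morphisms. So we also assume that $E=\operatorname{Spec}A'$.

**Lemma 3.1.** *Suppose that $V\to X$ is a morphism with $V$ in $\mathsf{AlgSp}$, and that $V_E\to X'$ is étale and surjective. Then $B$ is good.*

*Proof.* The space $V_E\times_{X'}V_E$ is étale and of finite presentation over $V_E$. It carries a descent datum relative to $V_E\to V$. By Lemma 2.1 and (c), it descends to an étale $V$-space $R$ of finite presentation, and Proposition 2.5 identifies $R$ with $V\times_XV$.

Hence $R$ is an étale equivalence relation on $V$, and $Y=V/R$ belongs to $\mathsf{AlgSp}$. The induced morphism of descent data $Y_E=V_E/R_E\to X'$ is an isomorphism. ∎

The next lemma is where we use the full strength of purity.

**Lemma 3.2.** *If $B_{\rm red}$ is good, so is $B$.*

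*Proof.* Choose an étale surjection $V_0\to X_{B_{\rm red}}$ with $V_0$ affine. Then $(V_0)_E\to X'\times_BB_{\rm red}$ is an étale morphism of descent data, with affine source. By invariance of the étale site, it lifts uniquely to an étale surjection $V'\to X'$, and the descent datum lifts with it.

Being a thickening of an affine scheme, $V'$ is affine. By (a), $V'\cong V_E$ as descent data, for an affine $B$-scheme $V$ of finite type. The morphism $V'\to X'$ is then an element of $X(V)$, and Lemma 3.1 applies. ∎

**Lemma 3.3.** *If $B$ is reduced, there are a dense open $U\subseteq B$ and a proper surjection of schemes $P\to B$, an isomorphism over $U$, such that $P$ is good.*

*Proof.* By generic flatness, $p$ is flat over a dense open $U$. Take $P\to B$ as in (d), and let $\widetilde E\subseteq E_P$ be the strict transform. It is closed in $E_P$ and contains $E_U$. Moreover, $U$ is dense in $P$.

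We claim that $\widetilde E\to P$ is surjective. Given $y\in P$, choose a valuation ring $\Lambda$ and a morphism $\operatorname{Spec}\Lambda\to P$ which sends the closed point to $y$ and the generic point into $U$. Let $D$ be as in Lemma 2.1. The generic fibre of $\operatorname{Spec}D$ is dense in it, so the image of $\operatorname{Spec}D\to E_P$ lies in $\widetilde E$. By faithful flatness, this image contains a point over $y$.

Thus $\widetilde E\to P$ is faithfully flat. Since $\widetilde E$ maps to $E$, it is good, and hence so is $P$. ∎

### 3.2 Charts along a closed subscheme

In this subsection we fix an ideal $I\subseteq A$, and write $Z_n=V(I^n)$ and $U=B\setminus Z_1$. We assume that

- every $Z_n$ is good, and
- there is a good scheme $P$, proper and surjective over $B$, and isomorphic to $B$ over $U$.

In particular, $U$ is good.

Choose an étale surjection $V_1\to X_{Z_1}$ with $V_1$ affine. It lifts uniquely to étale surjections $V_n\to X_{Z_n}$, with $V_n$ affine and $V_n=V_{n+1}\times_BZ_n$. Fix a closed point $v\in V_1$, with residue field $k$, and put
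$$C_n=\widehat{\mathcal O}_{V_n,v},\qquad C=\varprojlim C_n .$$
We have $C_n=C_{n+1}/I^nC_{n+1}$. Hence $C$ is a complete noetherian local ring with residue field $k$, and $C/I^nC=C_n$. The morphisms $\operatorname{Spec}C_n\to V_n\to X$ are compatible elements $\xi_n\in X(C_n)$.

**Lemma 3.4.** *There is an element $\xi\in X(C)$ inducing every $\xi_n$, and it is formally versal.*

*Proof.* The scheme $T=P\times_B\operatorname{Spec}C$ is proper over $C$. The $\xi_n$ give compatible $P$-morphisms $T\otimes_CC_n\to X_P$. Since $X_P$ is a noetherian algebraic space, (e) extends them to a morphism $T\to X_P$. It is a $P$-morphism, by the uniqueness in (e).

Let $Y=E\times_B\operatorname{Spec}C$, a noetherian scheme, and let $Y'=Y\times_BP=T_E$. Pulling back to $E$, we obtain a morphism $Y'\to X'$ from $T\to X_P$, and morphisms $Y\times_BZ_n\to X'$ from the $\xi_n$. These agree on $Y'\times_BZ_n$. By Proposition 2.6, they come from a morphism $f\colon Y\to X'$.

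That $f$ lies over $E$ is an equality of two morphisms with domain $Y$. That $f$ is compatible with $\varphi$ is an equality of two morphisms with domain $E\times_BE\times_B\operatorname{Spec}C$. Both equalities hold after base change to $P$ and to every $Z_n$. So both hold, by the injectivity in Proposition 2.6. Thus $f$ is the required element $\xi\in X(C)$.

An artinian local $A$-algebra with residue field $k$ is killed by some $I^n$. A lifting problem for $\xi$ is therefore a lifting problem for $\operatorname{Spec}C_n\to V_n\to X_{Z_n}$. It has a solution because $V_n\to X_{Z_n}$ is étale. ∎

We shall use the following consequence of the local criterion of flatness:

> $(\ast)$ A morphism in $\mathsf{AlgSp}\downarrow B$ is étale at a point lying over $Z_1$, provided that its base change to each $Z_n$ is étale at that point.

**Lemma 3.5.** *There is a morphism $V\to X$, with $V$ affine and of finite type over $B$, such that $V_E\to X'$ and $V_{Z_1}\to X_{Z_1}$ are étale, and the image of the latter contains the image of $v$.*

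*Proof.* Apply (f) to $\xi$. We obtain $V\to X$ and a closed point $w\in V$ with $\widehat{\mathcal O}_{V,w}\cong C$.

We first check that $V_{Z_n}\to X_{Z_n}$ is étale at $w$, for every $n$. The space $V_{Z_n}\times_{X_{Z_n}}V_n$ is étale over $V_{Z_n}$ and has the $k$-point $(w,v)$. Its completed local ring at this point is therefore $C_n$. Since $V\to X$ agrees with $\xi$ to all orders, the projection to $V_n$ induces the identity of $C_n$. So this projection is étale at $(w,v)$, which proves the assertion.

Next, let $w'$ be a generization of $w$, possibly $w$ itself. We claim that $V_E\to X'$ is étale at *all* points over $w'$.

- Suppose that $w'$ lies over $Z_1$. Étale loci are open, so each $V_{Z_n}\to X_{Z_n}$ is étale at $w'$. The claim follows from base change to $E$ and $(\ast)$.
- Suppose that $w'$ lies over $U$. By base change and $(\ast)$, the morphism $V_P\to X_P$ is étale at all points over $w$. As $V_P\to V$ is proper, it is étale at all points over a neighbourhood of $w$. Hence $V_U\to X_U$ is étale at $w'$, and the claim follows by base change.

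The image in $V$ of the non-étale locus of $V_E\to X'$ is constructible. We have shown that it contains no generization of $w$, so it misses a neighbourhood of $w$. It remains to shrink $V$ around $w$. ∎

**Proposition 3.6.** *Under the assumptions of this subsection, $B$ is good.*

*Proof.* Apply Lemma 3.5 to each closed point of $V_1$. The images of the resulting morphisms $V_{Z_1}\to X_{Z_1}$ are open. Their preimages in $V_1$ together contain all closed points, so finitely many of these images cover $X_{Z_1}$. The disjoint union of the corresponding schemes $V$ and of an affine étale cover of $X_U$ satisfies the hypothesis of Lemma 3.1. ∎

### 3.3 Proof of Theorem A

The implications $1\Rightarrow2\Rightarrow3$ are immediate, and $3\Rightarrow4$ is Lemma 2.2.

Let $p$ be pure. By Proposition 2.5, $\mathcal K^p$ is fully faithful. It remains to show, for a given descent datum and in the notation of Subsection 3.1, that the affine scheme $B$ is good.

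Purity is stable under base change. So, by noetherian induction, we may assume that every closed subscheme of $B$ with strictly smaller support is good. By Lemma 3.2, we may assume that $B$ is reduced and non-empty. Take $U$ and $P$ as in Lemma 3.3, and let $I$ be the ideal of $B\setminus U$. Every $V(I^n)$ is good by the induction hypothesis, so $B$ is good by Proposition 3.6. ∎

## 4. Effective descent morphisms of schemes

We say that a morphism of schemes $p\colon E\to B$ *reflects schemes* if every $X$ in $\mathsf{AlgSp}\downarrow B$ for which $X_E$ is a scheme is itself a scheme. We first reduce Theorem B to the study of this property, and then construct the spaces which detect a failure of (R).

### 4.1 Reflection of effective descent morphisms

**Proposition 4.1.** *A morphism is an effective descent morphism in $\mathsf{Sch}$ if and only if it is pure and reflects schemes.*

*Proof.* Purity is necessary by Lemma 2.2. If $p$ is pure, Theorem A gives an equivalence $\mathsf{AlgSp}\downarrow B\simeq\mathsf{Desc}(p)$. Under it, the descent data in $\mathsf{Sch}$ correspond to those $X$ for which $X_E$ is a scheme. (This is the criterion of [JT94, 2.7].) ∎

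**Lemma 4.2.** *Let $f\colon Y\to X$ be a finite surjection of excellent noetherian algebraic spaces. A point $x\in X$ has an affine open neighbourhood if and only if $f^{-1}(x)$ lies in an affine open of $Y$.*

*Proof.* Necessity holds because $f$ is affine. Conversely, let $O\supseteq f^{-1}(x)$ be an affine open, and put $X_0=X\setminus f(Y\setminus O)$. This is an open neighbourhood of $x$ whose preimage is quasi-affine. Hence $X_0$ is separated, and (g) applies to $f^{-1}(X_0)\to X_0$. ∎

**Proposition 4.3.** *A morphism satisfying* (R) *reflects schemes.*

*Proof.* Suppose that $X_E$ is a scheme, and let $x\in X$ lie over $b$. By a limit argument, it suffices to find an affine neighbourhood of $x$ in $X\times_B\operatorname{Spec}\mathcal O_{B,b}$.

Let $D_1,\dots,D_r$ be the rings given by (R), one for each minimal prime of $\mathcal O_{B,b}$. Each $X\times_B\operatorname{Spec}D_j$ is a base change of $X_E$, hence a scheme, and it has exactly one point over $x$. The disjoint union of these schemes is finite and surjective over $X\times_B\operatorname{Spec}\mathcal O_{B,b}$, and its fibre over $x$ lies in an affine open. We conclude by Lemma 4.2. ∎

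### 4.2 Finite sets which lie in no affine open

The obstruction we use is the one behind Hironaka's example. We need a version with any number of points, which is provided by a torus quotient.

**Lemma 4.4.** *Let $N$ be a finite set with at least two elements. There are a smooth $\mathbb Z$-scheme $H$ of finite type, affine opens $U_j\subseteq H$, and pairwise disjoint closed sections $y_i$, with $i,j\in N$, such that*

1. *$y_i$ lies in $U_j$ whenever $i\ne j$;*
2. *for every field $K$, no affine open of $H_K$ contains all the points $y_i$.*

*Proof.* Let $\mathbb A$ be the affine space with coordinates $x_{ab}$, for distinct $a,b\in N$. The torus $\mathbb T=\mathbb G_m^N/\mathbb G_m$ acts by $x_{ab}\mapsto t_at_b^{-1}x_{ab}$. Let $W_j\subseteq\mathbb A$ be the open where $x_{aj}$ is invertible for all $a\neq j$. Then $W_j\cong\mathbb T\times U_j$, where $U_j$ is the affine space defined by $x_{aj}=1$ for all $a\ne j$. The $U_j$ glue to a scheme $H$, and $W=\bigcup_jW_j\to H$ is a $\mathbb T$-torsor.

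Let $y_i$ be given by $x_{ai}=0$ for all $a\ne i$, with all other coordinates equal to $1$. This section lies in $U_j$ for $j\neq i$, and is disjoint from $U_i$. It follows that the $y_i$ are closed and pairwise disjoint, and that 1 holds.

Suppose that an affine open of $H_K$ contains all the $y_i$. Its preimage is a $\mathbb T$-stable affine open of $\mathbb A_K$ contained in $W_K$. It is therefore of the form $\{f\ne0\}$, with $f$ homogeneous for the grading $\deg x_{ab}=e_a-e_b$. The degree $\theta\in\mathbb Z^N$ of $f$ satisfies $\sum_i\theta_i=0$.

Fix $i$, and set all the $x_{ai}$ equal to $0$ in $f$. The result is non-zero, because $f(y_i)\neq0$, and it is homogeneous of degree $\theta_i$ in the variables $x_{ib}$. So $\theta_i\ge0$. If $\theta_i=0$, then $f$ does not vanish at the point obtained from $y_i$ by setting all $x_{ib}=0$. But that point is not in $W$. Hence $\theta_i>0$ for every $i$, a contradiction. ∎

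**Proposition 4.5.** *A quasi-finite morphism which reflects schemes satisfies* (R).

*Proof.* Suppose that (R) fails at $b$ and $\mathfrak q$. Let $O=\mathcal O_{B,b}/\mathfrak q$, with fraction field $K$ and residue field $\kappa$. It suffices to construct an algebraic space $X$ of finite presentation over $O$ which is not a scheme, and such that $X\times_BE$ is a scheme. Indeed, such an $X$ spreads out, with both properties, to a neighbourhood of $b$ in the irreducible component defined by $\mathfrak q$. From now on we write $E$ for $E\times_B\operatorname{Spec}O$.

*Choices.* We fix the following data.

- $L/K$ is a finite normal extension into which every residue field of the generic fibre of $E$ embeds.
- $\widetilde O$ is the integral closure of $O$ in $L$. It is finite over $O$, by excellence. We put $\widetilde E=E\otimes_O\widetilde O$.
- $t\in\widetilde O$ is a non-zero element vanishing on every irreducible component of $\widetilde E$ which does not dominate $\operatorname{Spec}\widetilde O$.
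- $\lambda=\kappa[a_1,\dots,a_r]$ is a finite normal extension of $\kappa$ into which the residue field of every maximal ideal of $\widetilde O$ embeds.
- $\Sigma=\operatorname{Hom}_O(\widetilde O,\lambda)$ and $N=\Sigma\times\{0,1\}$.

*Construction.* Let $Q=\widetilde O[s_1,\dots,s_r]$, and let $H$ be the scheme of Lemma 4.4 for the set $N$. Let $J$ be the ideal of $\coprod_iy_i$ in $H_Q$. Define $Y$ to be the dilatation
$$Y=\operatorname{Spec}_{H_Q}\mathcal O[J/t].$$
The morphism $Y\to H_Q$ is affine, of finite type, and an isomorphism where $t$ is invertible. The $y_i$ lift to disjoint closed sections $\tilde y_i\colon\operatorname{Spec}Q\to Y$. The closed subscheme $Y\cap V(t)$ maps into the affine scheme $\coprod_iy_i$, so it is affine.

For $i=(\sigma,\epsilon)\in N$, extend $\sigma$ to a surjection $Q\to\lambda$ by $s_l\mapsto a_l$. Composing with $\tilde y_i$ gives a closed immersion $z_i\colon\operatorname{Spec}\lambda\to Y$ over $O$. Let $F=\coprod_{i\in N}\operatorname{Spec}\lambda$, embedded in $Y$ by the $z_i$. Using (h) and the codiagonal of $F$, put
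$$X=Y\amalg_F\operatorname{Spec}\lambda .$$
Let $x\in X$ be the image of $F$.

*The space $X$ is not a scheme.* Otherwise $F$ would lie in an affine open of $Y$. That open would contain the generic points of all the $\tilde y_i$. Base change to the fraction field of $Q$ would contradict Lemma 4.4(2).

*The space $X\times_OE$ is a scheme.* Away from $x$, it is an open of the scheme $Y\times_OE$. Let $w$ be a point over $x$. It is represented by an embedding $\iota\colon\lambda\to\Omega$ into an algebraically closed field, together with a point $e\in E(\Omega)$ over $O$. The question is local at $w$, so we may assume that $E$ is affine.

The preimage of $w$ in $Y\times_OE=Y\times_{\widetilde O}\widetilde E$ consists of the points $w_i=(z_i\iota,e)$, for $i\in N$. For $i=(\sigma,\epsilon)$, the image of $w_i$ in $\widetilde E$ is $e_\sigma=(e,\iota\sigma)$.

Let $Z$ run through the reduced irreducible components of $\widetilde E$. The morphism
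$$\coprod_ZY\times_{\widetilde O}Z\to X\times_OE$$
is finite and surjective. By Lemma 4.2, it suffices to show, for each $Z$, that the $w_i$ belonging to $Y\times_{\widetilde O}Z$ lie in an affine open of it. There are three cases.

- *$Z$ is not dominant.* Then $t=0$ on $Z$, so $Y\times_{\widetilde O}Z$ is affine.

- *$e_\sigma\notin Z$ for some $\sigma$.* Put $j=(\sigma,0)$. Every $w_i$ in $Y\times_{\widetilde O}Z$ has $i\ne j$. Hence it lies in the preimage of $U_j$, which is affine.

- *$Z$ is dominant and contains every $e_\sigma$.* We show that this is impossible. By the choice of $L$, the morphism $Z\to\operatorname{Spec}\widetilde O$ is birational. It is also quasi-finite and separated, so it is an open immersion by Zariski's main theorem. Its image contains every closed point, so it is an isomorphism. We thus obtain an $O$-algebra homomorphism $h\colon\mathcal O(E)\to\widetilde O$ with $\iota\sigma h=e$ for all $\sigma\in\Sigma$.

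  Let $D$ be the image of $h$. It is a domain, finite over $O$ and containing it. Every $O$-homomorphism $D\to\Omega$ extends to $\widetilde O$, and the extension has the form $\iota\sigma$ because $\lambda/\kappa$ is normal. Hence there is exactly one $O$-homomorphism $D\to\Omega$. So $D$ is local, with residue field purely inseparable over $\kappa$. The morphism $\operatorname{Spec}D\to E$ contradicts the failure of (R). ∎

Theorem B now follows from Propositions 4.1, 4.3 and 4.5. ∎

## 5. Examples and scope of the findings

### 5.1 Non-flat covers

**Corollary 5.1.** *The following are effective descent morphisms in $\mathsf{AlgSp}$:*

1. *every finite surjection onto a regular algebraic space;*
2. *every finite surjection onto a normal algebraic space over $\mathbb Q$;*
3. *the quotient map $\operatorname{Spec}A'\to\operatorname{Spec}(A')^G$, for a linearly reductive group $G$ acting on an algebra $A'$ of finite type over a field, taken as the base $S$.*

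*Proof.* In each case, the ring extension locally splits as a map of modules, so it is pure. The splitting is given by André's direct summand theorem [And18] in the first case, by a normalized trace in the second, and by the Reynolds operator in the third. ∎

For instance, in characteristic different from $2$, the non-flat morphism $\mathbb A^2\to\mathbb A^2/\{\pm1\}$ is effective for descent in $\mathsf{AlgSp}$. It is not effective in $\mathsf{Sch}$, since (R) fails at the generic point. Likewise, by Theorem B, a finite field extension $L/K$ is effective for descent of schemes of finite type if and only if it is purely inseparable.

### 5.2 Étale covers of schemes

**Corollary 5.2.** *An étale morphism $E\to B$ is an effective descent morphism in $\mathsf{Sch}$ if and only if it has Zariski-local sections over each reduced irreducible component of $B$.*

*Proof.* Such sections imply (R). They also imply surjectivity, and hence purity.

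Conversely, let $O=\mathcal O_{B,b}/\mathfrak q$, and let $\operatorname{Spec}D\to E$ be given by (R). It factors through an affine open of $E\times_B\operatorname{Spec}O$, and we replace $D$ by the image of the coordinate ring of that open. Then $D$ is local, finite and unramified over $O$. Its residue field extension is both separable and purely inseparable, hence trivial. Nakayama's lemma gives $D=O$, and the resulting section spreads out. ∎

In particular, over an integral base, the only étale covers effective for descent of schemes are those refined by a Zariski cover.

### 5.3 Internal categorical structures

The "chain-surjectivity" criteria of [Cre99, PL23, Pre25] reduce descent for internal structures to descent in the ambient category. Over algebraic spaces, Theorem A turns them into a single algebraic condition.

**Corollary 5.3.** *Let $T$ be a pullback-preserving monad on $\mathsf{AlgSp}$, for instance the identity. A functor $p\colon x\to y$ of internal $T$-categories is an effective descent morphism whenever its component $p_3$ on 3-chains is pure.*

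*Proof.* The face maps $d_0\colon x_{n+1}\to x_n$ and $d_0\colon y_{n+1}\to y_n$ are split epimorphisms, and they commute with $p$. Hence $p_2$ and $p_1$ are pullback-stable epimorphisms, as $p_3$ is. By Theorem A, all three are effective descent morphisms. We conclude by [PL23, Theorem 5.3]. ∎

### 5.4 Scope

Theorem A solves the descent problem for algebraic spaces of finite type over an excellent base. These finiteness hypotheses enter through noetherian induction and algebraization, and we make no claim without them.

For schemes, Theorem B is a complete answer only for quasi-finite morphisms. For morphisms with fibres of positive dimension, Proposition 4.1 reduces the problem to the reflection of schemes, and (R) remains sufficient. We have not determined the exact condition in that case.
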